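# The Walsh transform of $x^{(p^k+1)/2}$ in every odd characteristic, and the rigidity of the Coulter–Matthews functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the Walsh transform of $\mathrm{Tr}(ax^{(p^k+1)/2})$ on $\mathbb F_{p^n}$ in closed form at every point, for every odd prime $p$ and all $n$ and $k$. The dual of a Coulter–Matthews bent function, previously known as a sum of a Fibonacci number of traces, becomes a single quotient. We then show that, up to linear terms, the Coulter–Matthews functions are the only bent functions of the form $\mathrm{Tr}(\sum_i a_ix^{(p^i+1)/2})$. Finally, for $n\ge6$, we prove that the dual of a non-quadratic Coulter–Matthews function is never EA-equivalent to a Coulter–Matthews function.

## 1. Introduction

Let $p$ be an odd prime, $F=\mathbb F_{p^n}$ and $\zeta=e^{2\pi i/p}$. Let $\mathrm{Tr}$ be the absolute trace and $\eta_F$ the quadratic character of $F$, with $\eta_F(0)=0$. For $f:F\to\mathbb F_p$ put
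$$W_f(b)=\sum_{x\in F}\zeta^{f(x)+\mathrm{Tr}(bx)} .$$
The function $f$ is *bent* if $|W_f(b)|=p^{n/2}$ for all $b$. If moreover $W_f(b)=u\,p^{n/2}\zeta^{g(b)}$ with a constant $u\in\{\pm1,\pm i\}$, then $f$ is *weakly regular* and $g$ is its *dual*. We write
$$d_k=\frac{p^k+1}{2},\qquad f_{k,a}(x)=\mathrm{Tr}(ax^{d_k})\quad(a\in F^*),\qquad \Gamma=\sum_{x\in F}\zeta^{\mathrm{Tr}(x^2)} .$$
When $p=3$, $k$ is odd and $\gcd(n,k)=1$, the function $f_{k,a}$ is the *Coulter–Matthews (CM) bent function* [CM].

### Previous results

Helleseth, Hollmann, Kholosha, Wang and Xiang [HHKWX] proved that CM functions are weakly regular. Hu, Zhang and Shao [HZS] expressed the dual as a sum over the solutions of a ternary digit equation, and solved that equation for $k=2t+1$ and $n\in\{3t+1,3t+2\}$.

The strongest result we know is that of Hu, Yang and Tang [HYT], who solved the digit equation for all CM parameters. Let $0<w<n$ satisfy $wk\equiv\pm1\pmod{2n}$. They showed that the dual has algebraic degree $w+1$, and that its number of trace terms is the $(w+1)$-st Fibonacci number.

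For general $p$ and $k$, the *distribution* of the values of $W_{f_{k,a}}$ is known; see Helleseth [H] and Luo and Feng [LF]. The distribution does not say which value occurs at a given point. That question requires the signs of certain quadratic Gauss sums, for which Draper and Hou [DH] obtained relative formulas and special cases. Katz and Tiep [K, KT] relate sums of this kind to characters of Weil representations, which explains the shape of the values in Theorem 1.

### New results

Let $k\ge1$ be arbitrary. Put
$$e=\gcd(n,k),\quad q=p^e,\quad m=n/e,\quad \kappa=k/e,\quad d=d_k,\quad x^\sigma=x^{p^k}.$$
Let $\eta$ be the quadratic character of $\mathbb F_q$ and $\psi_q$ its canonical additive character. Put $\gamma=\sum_{t\in\mathbb F_q}\psi_q(-t^2)$, so that $\gamma^2=\eta(-1)q$. For $a\in F^*$ and $b\in F$ define
$$\alpha=-\frac a2,\qquad T=\begin{pmatrix}(b/\alpha)^\sigma&-\alpha/\alpha^\sigma\\1&0\end{pmatrix},\qquad P=T^{\sigma^{m-1}}\cdots T^\sigma T=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad \tau=A+D .$$
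Then $\det P=1$. Also $\tau\in\mathbb F_q$, because $P^\sigma=TPT^{-1}$. We identify $\pm1\in F$ with $\pm1\in\mathbb Z$.

**Theorem 1.** *Let $p$ be any odd prime, $n,k\ge1$, $a\in F^*$ and $b\in F$.*

(i) *If $\kappa$ is odd, then $W_{f_{k,a}}(b)=\eta_F(\alpha)\,\Gamma\,\chi$, where*
$$\chi=\begin{cases}\frac12\big(\eta(\tau-2)-\eta(\tau+2)\big)&\text{if }\tau\ne\pm2,\\[2pt] \frac{\varepsilon}{2}\big(s\gamma-\eta(\varepsilon)\big)&\text{if }\tau=2\varepsilon,\ P\ne\varepsilon I\quad(\varepsilon=\pm1),\\[2pt] \frac{\varepsilon}{2}\,\eta(\varepsilon)(q-1)&\text{if }P=\varepsilon I\quad(\varepsilon=\pm1).\end{cases}$$
*In the middle case $C\neq0$, and $s=\alpha^{d-1}(A-D)/(2C^d)$ equals $1$ or $-1$.*

(ii) *If $\kappa$ is even, then $W_{f_{k,a}}(b)=\eta_F(C)\,\gamma\,\Gamma$ when $\tau=2$, and $W_{f_{k,a}}(b)=0$ otherwise.*

The setting of [HZS] and [HYT] is the case $q=3$ of part (i). There the theorem gives a closed form for the function they expanded.

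**Corollary 2.** *The dual of the CM function $f_{k,a}$ is*
$$g(b)=\frac{a^{d-1}(D^2-A^2)}{C^{d}},$$
*with $g(b)=0$ when $C=0$.*

The second theorem is a converse to the theorem of Coulter and Matthews. Let $\mathcal H$ be the space of functions
$$f(x)=\mathrm{Tr}\Big(\sum_{i=0}^{n}a_ix^{(p^i+1)/2}\Big),\qquad a_i\in F. \tag{1}$$
Fix a nonsquare $\nu\in F$. We show in Section 4 that $\mathcal H$ consists of exactly the $p^{n(n+1)}$ functions $f$ for which both $f(y^2)$ and $f(\nu y^2)$ are quadratic forms in $y$.

**Theorem 3.** *The function (1) is bent if and only if $p=3$, exactly one of $a_1,\dots,a_n$ is nonzero, and its index is odd and coprime to $n$.*

**Corollary 4.** *Let $\Pi(x)=\sum_{i,j\ge0}c_{ij}x^{(p^i+p^j)/2}\in F[x]$. Then $\Pi$ is planar on $F$ if and only if $p=3$ and, as a function, $\Pi(x)=L_1(x^{d_k})+L_2(x)$. Here $k$ is odd and coprime to $n$, the maps $L_1,L_2$ are additive, and $L_1$ is bijective.*

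Two ternary functions $h,h'$ are *EA-equivalent* if $h(x)=\pm h'(Lx+c)+\ell(x)$, with $L$ an additive bijection, $c\in F$ and $\ell$ affine. The duals are presented in [HZS, HYT] as new bent functions. However, the dual of $f_{k,a}$ has the same degree as the CM function $f_{w,a'}$, so the degree cannot show that it is new up to equivalence. The third theorem separates the two families.

**Theorem 5.** *Let $n\ge6$. The dual of a non-quadratic CM function on $\mathbb F_{3^n}$ is not EA-equivalent to any CM function. Hence it is not EA-equivalent to any member of $\mathcal H$.*

The only non-quadratic CM functions with $n<6$ are those with $(n,k)=(4,3)$ and $(5,3)$. We do not decide these two cases.

Theorems 1 and 3 use only classical facts about quadratic Gauss sums. Theorem 5 also uses the leading term of the expansion in [HYT].

## 2. Quadratic Gauss sums from minors

Let $F=\mathbb F_{q^m}$. Let $\sigma$ be the $q^\kappa$-th power map on $\overline F$, where $\gcd(\kappa,m)=1$. For $\varepsilon=\pm1$ put
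$$V_\varepsilon=\{y\in\overline F: y^{q^m}=\varepsilon y\}.$$
Thus $V_+=F$ and $V_-=\sqrt\nu\,F$, and both have dimension $m$ over $\mathbb F_q$. Squaring maps the disjoint union of $V_+$ and $V_-$ two-to-one onto $F$. Therefore
$$2W_f(b)=S_++S_-,\qquad S_\varepsilon=\sum_{y\in V_\varepsilon}\zeta^{f(y^2)+\mathrm{Tr}(by^2)}. \tag{2}$$
This splitting is classical [H, LF]. So is the use of Dickson-type matrices to describe quadratic forms; see, for example, [C].

For $y\in\overline F$ write $y_i=y^{\sigma^i}$ and $\mathbf y=(y_0,\dots,y_{m-1})^{\mathsf T}$. For a matrix $M$ indexed by $0,\dots,m-1$, let $M^{(c)}$ be obtained by deleting the first $c$ rows and columns. Empty determinants equal $1$.

**Lemma 6.** *Let $M$ be a symmetric $m\times m$ matrix over $F$ such that $Q(y)=\mathbf y^{\mathsf T}M\mathbf y$ lies in $\mathbb F_q$ for all $y\in V_\varepsilon$. Let $\beta_1,\dots,\beta_c$ be a basis of the radical of the quadratic form $Q$ on $V_\varepsilon$. Then $\boldsymbol\beta_1,\dots,\boldsymbol\beta_c$ is a basis of $\ker M$ over $\overline F$, and there is $\theta\in\mathbb F_q^*$ such that*
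$$\sum_{y\in V_\varepsilon}\psi_q(Q(y))=\varepsilon\,\eta(\theta)\,\gamma^c\,\Gamma,\qquad \det M^{(c)}=\theta\cdot\Big(\det\big(\beta_j^{\sigma^i}\big)_{0\le i<c,\ 1\le j\le c}\Big)^2 .$$

*Proof.* Extend to an orthogonal basis $\beta_1,\dots,\beta_m$ of $V_\varepsilon$. Let $E$ be the matrix with columns $\boldsymbol\beta_j$. Then
$$E^{\mathsf T}ME=\mathrm{diag}(0,\dots,0,\delta_{c+1},\dots,\delta_m),\qquad\delta_j\in\mathbb F_q^* .$$
Up to the order and signs of its rows, $E$ is the Moore matrix $(\beta_j^{q^i})$. So $E$ is invertible, which proves the statement about $\ker M$.

Raising the Moore determinant to the $q$-th power gives $(\det E)^{q}=(-1)^{m-1}\varepsilon\det E$. Hence $(\det E)^2$ lies in $\mathbb F_q^*$ and has quadratic character $(-1)^{m-1}\varepsilon$.

Put $\delta=\prod_{j>c}\delta_j$, $\theta=\delta/(\det E)^2$ and $G=\sum_t\psi_q(t^2)=q/\gamma$. The Davenport–Hasse theorem gives $\Gamma=(-1)^{m-1}G^m$. So the character sum equals
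$$q^c\,\eta(\delta)\,G^{m-c}=\varepsilon\,\eta(\theta)\,\gamma^c\,\Gamma .$$

Finally, $M=E^{-\mathsf T}\mathrm{diag}(0,\dots,0,\delta_{c+1},\dots,\delta_m)E^{-1}$ gives $\det M^{(c)}=\delta\,(\det (E^{-1})^{(c)})^2$. By Jacobi's complementary minor identity, $\det(E^{-1})^{(c)}$ is the leading $c\times c$ minor of $E$ divided by $\det E$. ∎

## 3. Proof of Theorem 1 and Corollary 2

Fix $\varepsilon=\pm1$. Put $\mu=\varepsilon^\kappa$ and $N=\alpha_0\alpha_1\cdots\alpha_{m-1}$. Then $N$ is the norm of $\alpha$ to $\mathbb F_q$, so $\eta(N)=\eta_F(\alpha)$.

For $y\in V_\varepsilon$ we have $y_{i+m}=\mu y_i$. The sum $S_\varepsilon$ in (2) is the character sum of
$$Q(y)=\mathrm{Tr}_{F/\mathbb F_q}(ay^{p^k+1}+by^2)=\sum_{i=0}^{m-1}\big(b_iy_i^2-2\alpha_iy_iy_{i+1}\big),\qquad y_m=\mu y_0 .$$
Let $M$ be the symmetric matrix of the right-hand side as a form in $y_0,\dots,y_{m-1}$.

**The kernel.** Extend a vector $(z_0,\dots,z_{m-1})\in\overline F^{\,m}$ by $z_{i+m}=\mu z_i$. It lies in $\ker M$ exactly when
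$$\alpha_iz_{i+1}=b_iz_i-\alpha_{i-1}z_{i-1}\qquad\text{for all }i. \tag{3}$$
The recurrence (3) says that $(z_{i+1},z_i)^{\mathsf T}=T^{\sigma^{i-1}}(z_i,z_{i-1})^{\mathsf T}$. So every solution satisfies
$$(z_{m+1},z_m)^{\mathsf T}=P\,(z_1,z_0)^{\mathsf T}.$$
The coefficients of (3) have period $m$. Hence $z\mapsto(z_1,z_0)^{\mathsf T}$ identifies $\ker M$ with $\ker(P-\mu I)$. This description of the corank is an instance of the companion-matrix criterion of McGuire and Sheekey [MS]. It remains to find the sign $\eta(\theta)$.

**The minors.** Let $K_{i,j}$ be the determinant of the symmetric tridiagonal matrix with diagonal $b_i,\dots,b_j$ and off-diagonal $-\alpha_i,\dots,-\alpha_{j-1}$. Set $K_{i,i-1}=1$ and $K_{i,i-2}=0$. Then $K_{i,j}=b_jK_{i,j-1}-\alpha_{j-1}^2K_{i,j-2}$ for $j\ge i$.

By induction, the solutions of (3) with $(z_1,z_0)=(1,0)$ and $(0,1)$ are, for $j\ge1$,
$$z_j=\frac{K_{1,j-1}}{\alpha_1\cdots\alpha_{j-1}}\qquad\text{and}\qquad z_j=\frac{-\alpha K_{2,j-1}}{\alpha_1\cdots\alpha_{j-1}} .$$
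Therefore
$$A=K_{1,m}/N,\qquad C=\alpha K_{1,m-1}/N,\qquad D=-\alpha^2K_{2,m-1}/N .$$

We also have
$$\det M=K_{1,m}-\alpha^2K_{2,m-1}-2\mu N .$$
For $m\ge3$, the three terms collect the permutations that use neither, both, or exactly one of the entries $M_{01},M_{10}$. For $m=1$ both sides equal $b-2\mu\alpha$. For $m=2$ both equal $b_0b_1-(\alpha_0+\mu\alpha_1)^2$. Thus
$$\det M=N(\tau-2\mu),\qquad \det M^{(1)}=\frac{NC}{\alpha},\qquad \det M^{(2)}=-\frac{ND}{\alpha^2}\quad(\text{the last for }m\ge2). \tag{4}$$

We now apply Lemma 6 for each possible corank.

**Corank 0, that is, $\tau\ne2\mu$.** Here $\theta=\det M$, so
$$S_\varepsilon=\varepsilon\,\eta(N)\,\eta(\tau-2\mu)\,\Gamma. \tag{5}$$

**Corank 2, that is, $P=\mu I$.** Let $u,v$ be a basis of the radical, and put $\omega=\alpha(u_0v_1-u_1v_0)$. This element lies in $F$, and (3) shows that it is fixed by $\sigma$. So $\omega\in\mathbb F_q$. Lemma 6 and (4) give $\theta\omega^2=-\mu N$, whence $\eta(\theta)=\eta(-\mu N)$. Since $\gamma^2=\eta(-1)q$,
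$$S_\varepsilon=\varepsilon\,\eta(N)\,\eta(\mu)\,q\,\Gamma. \tag{6}$$

**Corank 1, that is, $\tau=2\mu$ and $P\neq\mu I$.** Let $v$ span the radical. Lemma 6 and (4) give
$$\theta v^2=NC/\alpha. \tag{7}$$
In particular $C\ne0$. Since $(v_1,v_0)^{\mathsf T}$ is a $\mu$-eigenvector of $P$,
$$\frac{v_1}{v_0}=\frac{\mu-D}{C}=\frac{A-D}{2C}.$$

Suppose that $\kappa$ is odd. Then $d-1=(q^\kappa-1)/2$ is an odd multiple of $(q-1)/2$, so $t^{d-1}=\eta(t)$ on $\mathbb F_q^*$. Raising (7) to the power $d-1$ gives
$$\eta(\theta)\,\frac{v_1}{v_0}=\eta(N)\,(C/\alpha)^{d-1}.$$
Hence $s=\eta(\theta)\eta(N)=\pm1$, and
$$S_\varepsilon=\varepsilon\,\eta(N)\,s\,\gamma\,\Gamma. \tag{8}$$

Suppose that $\kappa$ is even. Then $m$ is odd, so $\eta_F$ restricts to $\eta$ on $\mathbb F_q$. Also $\eta_F(v^2)=v^{q^m-1}=\varepsilon$. Applying $\eta_F$ to (7) gives $\varepsilon\eta(\theta)=\eta_F(C)$, so
$$S_\varepsilon=\eta_F(C)\,\gamma\,\Gamma. \tag{9}$$

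**Conclusion.** Let $\kappa$ be odd, so that $\mu=\varepsilon$. If $\tau\ne\pm2$, insert (5) for both signs in (2). If $\tau=2\varepsilon$, then (5) gives $S_{-\varepsilon}=-\varepsilon\,\eta(\varepsilon)\,\eta(N)\,\Gamma$, while $S_\varepsilon$ is given by (8) or (6). This proves (i).

Let $\kappa$ be even, so that $\mu=1$ for both signs. In coranks $0$ and $2$ the two sums cancel, and in corank $2$ we have $C=0$. In corank $1$ both sums are given by (9). This proves (ii). ∎

Taking $\varepsilon=1$ in (5), (6), (8) and (9) also evaluates $\sum_{y\in F}\zeta^{\mathrm{Tr}(ay^{p^k+1}+by^2)}$, with its sign, for all $a\ne0$ and all $b$.

**Proof of Corollary 2.** Here $q=3$, $\alpha=a$, $\gamma=-i\sqrt3$ and $\eta(\varepsilon)=\varepsilon$. If $\tau=0$ or $P=\pm I$, then $\chi=1$, and the stated formula gives $g(b)=0$. In the remaining case $C\ne0$ and
$$\chi=\tfrac12\big(-1-\varepsilon s\,i\sqrt3\big)=\zeta^{-\varepsilon s}.$$
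In characteristic $3$ we have $-\varepsilon=\tau=A+D$ and $s=a^{d-1}(D-A)/C^d$. Their product is the stated formula. ∎

For example, if $n=2$, $k=1$ and $a=1$, then $A=b^4-1$, $C=b^3$ and $D=-1$. The formula gives $g(b)=-b^2-b^6=-\mathrm{Tr}(b^2)$, as it should.

The partial products $P_j=T^{\sigma^{j-1}}\cdots T$ satisfy $P_{i+j}=P_i^{\sigma^j}P_j$. So $P$ can be computed with $O(\log n)$ field operations, counting a power of Frobenius as one operation.

## 4. Proof of Theorem 3 and Corollary 4

We use Section 2 with $q=p$, $m=n$ and $\kappa=1$. For $f$ as in (1) and $y\in V_\varepsilon$,
$$f(y^2)=\sum_{j=0}^{n-1}\sum_{i=0}^n a_i^{p^j}y_jy_{j+i}=\mathbf y^{\mathsf T}M_\varepsilon\mathbf y ,$$
where $M_\varepsilon$ is symmetric with
$$(M_\varepsilon)_{jj}=(a_0+\varepsilon a_n)^{p^j},\qquad 2(M_\varepsilon)_{jl}=a_{l-j}^{p^j}+\varepsilon\,a_{n-l+j}^{p^l}\quad(j<l). \tag{10}$$

The quadratic form on $V_\varepsilon$ determines $M_\varepsilon$, since the matrix $E$ of Lemma 6 is invertible. By (10), the pair $(M_+,M_-)$ determines $a_0,\dots,a_n$. There are $p^{n(n+1)}$ coefficient tuples and equally many pairs of quadratic forms. This proves the description of $\mathcal H$ in the introduction, and shows that the representation (1) is unique.

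The "if" part of Theorem 3 is the theorem of Coulter and Matthews, and it also follows from Theorem 1. For the converse, assume that $f$ is bent. Put
$$\Delta_\varepsilon(b)=\det\big(M_\varepsilon+\mathrm{diag}(b,b^p,\dots,b^{p^{n-1}})\big)=\sum_{U\subseteq\{0,\dots,n-1\}}\det M_\varepsilon[U]\prod_{j\notin U}b^{p^j}, \tag{11}$$
where $M_\varepsilon[U]$ is the principal submatrix on $U$. This is a monic polynomial in $b$ of degree $(p^n-1)/(p-1)$.

By Lemma 6, $\Delta_\varepsilon(b)\in\mathbb F_p$ for all $b\in F$, and
$$\widetilde S_\varepsilon:=S_\varepsilon/\Gamma=\begin{cases}\varepsilon\,\eta(\Delta_\varepsilon(b))&\text{if }\Delta_\varepsilon(b)\ne0,\\ \pm\gamma^c\text{ for some }c\ge1&\text{if }\Delta_\varepsilon(b)=0.\end{cases}$$
By (2), bentness means that $|\widetilde S_++\widetilde S_-|=2$ for all $b$. It follows that $\Delta_+$ and $\Delta_-$ have no common zero in $F$. Indeed, at a common zero, $4$ would be $p$ times an algebraic integer.

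**Step 1: $p=3$.** The nonzero polynomial $\Delta_+^{p-1}-1$ has degree $p^n-1$, so it does not vanish on all of $F$. Hence $\Delta_+(b)=0$ for some $b\in F$. At this point $\widetilde S_-=\pm1$, while $\widetilde S_+$ is real or purely imaginary with $|\widetilde S_+|^2=p^c>1$. The equation $|\widetilde S_+\pm1|=2$ forces $p^c=9$ or $p^c=3$.

**Step 2: the proper principal minors agree.** If $\Delta_+(b)=\Delta_-(b)\neq0$, then $\widetilde S_++\widetilde S_-=0$, which is impossible. So $H=\Delta_+-\Delta_-$ takes only the values $\pm1$ on $F$.

The polynomial $H^2-1$ therefore vanishes on $F$, and it has degree at most $3^n-1$. It is thus the zero polynomial, and $H$ is a nonzero constant. Distinct sets $U$ give distinct powers of $b$ in (11). Hence
$$\det M_+[U]=\det M_-[U]\ \text{ for every proper subset }U,\qquad \det M_+\ne\det M_- . \tag{12}$$

If $n=1$, then (12) says that $a_1\neq0$, as required. If $n\ge2$, the $1\times1$ minors give $a_n=0$. This settles $n=2$, since a linear function is not bent. Assume from now on that $n\ge3$.

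**Step 3: the support is a cycle.** The $2\times2$ minors give $(M_+)_{jl}=\pm(M_-)_{jl}$. By (10), this means that $a_ia_{n-i}=0$ for $0<i<n$.

Let $\mathcal G$ be the graph on $\mathbb Z/n$ whose edges are the pairs $\{j,l\}$, $j\neq l$, with $(M_+)_{jl}\ne0$. It is the circulant graph with connection set $\{\pm i:0<i<n,\ a_i\ne0\}$. Its valency is twice the number of nonzero coefficients among $a_1,\dots,a_{n-1}$.

Call an edge *negative* if $(M_-)_{jl}=-(M_+)_{jl}$. Call a cycle *negative* if it has an odd number of negative edges.

Suppose there were no negative cycle. Choosing signs along a spanning forest would give a diagonal matrix $\Sigma$ with entries $\pm1$ and $M_-=\Sigma M_+\Sigma$. This contradicts (12).

Take a shortest negative cycle, with vertex set $U$. It has no chord, since a chord splits it into two shorter cycles, one of which is negative. So the expansions of $\det M_+[U]$ and $\det M_-[U]$ differ only in the two permutations that traverse the whole cycle. The difference of the two minors is $\pm4$ times the product of the entries along the cycle, and is nonzero.

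By (12), $U$ is the whole vertex set, and so $\mathcal G$ is an $n$-cycle. Hence exactly one $a_k$ with $0<k<n$ is nonzero, and connectedness gives $\gcd(k,n)=1$. By (10), the negative edges are the pairs $j<l$ with $l-j=n-k$. There are $k$ such pairs, so $k$ is odd. ∎

The cycle argument is a standard tool for symmetric matrices with equal principal minors (compare [ES]). Principal minors of Dickson matrices have been used to study linear sets [Pe].

**Proof of Corollary 4.** The map $\Pi$ is planar if and only if $\mathrm{Tr}(u\Pi(x))$ is bent for every $u\ne0$. These functions lie in $\mathcal H$, by its description in terms of quadratic forms. Their coefficients $a_i(u)$ are additive in $u$, by uniqueness.

Let $\Pi$ be planar. By Theorem 3, $p=3$, and each $u\neq0$ has exactly one index $k(u)\ge1$ with $a_{k(u)}(u)\ne0$. If $k(u)\ne k(u')$, then $u+u'$ would have two such indices. So $k(u)=k$ is constant, odd and coprime to $n$, and $u\mapsto a_k(u)$ is bijective. Take $L_1$ and $L_2$ to be the adjoints of $a_k$ and $a_0$ with respect to the trace form. The converse is immediate. ∎

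## 5. Proof of Theorem 5

Here $p=3$. Modulo $3^n-1$ we have $d_{k+2n}\equiv d_k$ and $3^kd_{2n-k}\equiv d_k$. So every CM function can be written as $f_{k,a}$ with $0<k<n$. Since $d_k=2+3+\dots+3^{k-1}$, its algebraic degree is $k+1$.

### 5.1. The leading term of the dual

We use the following consequence of the main theorem of [HYT, Section 3].

**Fact.** *Let $0<w<n$ and $t\in\{k,-k\}$ satisfy $wt\equiv1\pmod{2n}$. Then the dual of $f_{k,a}$ is*
$$\mathrm{Tr}\big(c\,x^{2+3^t+3^{2t}+\dots+3^{(w-1)t}}\big)+(\text{terms of degree less than }w+1),$$
*with $c\ne0$. Exponents of $3$ are read modulo $n$.*

To match the notation of [HYT], let $0<w_0<n$ be the inverse of $k$ modulo $n$. Their two cases depend on the parity of
$$\#\{0\le i<w_0: (ik\bmod n)\ge n-k\}=(w_0k-1)/n .$$
The even case is $(w,t)=(w_0,k)$, and the odd case is $(w,t)=(n-w_0,-k)$. Their terms are $\pm\mathrm{Tr}(a^jx^{-jd})$, of degree $n+1-\mathrm{wt}(j)$, where $\mathrm{wt}$ is the ternary digit sum. The unique index of least weight is $j=\sum_{i=w_0}^{n-1}3^{ik}$ in the even case and $j=\sum_{i=0}^{w_0-1}3^{ik}$ in the odd case. Their computation of the digits of $-jd$ gives the exponent displayed above.

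### 5.2. Reduction to leading forms

Suppose that $k>1$ and that the dual of $f_{k,a}$ is EA-equivalent to a CM function. By degree, that function is some $f_{w,a'}$.

Duality preserves EA-equivalence and is an involution up to $x\mapsto-x$. So the dual of $f_{w,a'}$ is EA-equivalent to $f_{k,a}$. By this symmetry we may assume $w\ge k\ge3$. If $w=3$, then $9\equiv\pm1\pmod{2n}$, which is impossible for $n\ge6$. Since $w$ is odd, the number $r=w-1$ satisfies
$$r\ge4,\qquad n\ge r+2 .$$

Let $\Lambda$ be the $F$-space of additive maps $F\to F$. Filter the algebra of functions $F\to F$ by algebraic degree. The associated graded algebra is
$$R=\mathrm{Sym}(\Lambda)/(\lambda^3:\lambda\in\Lambda).$$
For every basis $(z_j)$ of $\Lambda$ we have $R=F[z_0,\dots,z_{n-1}]/(z_0^3,\dots,z_{n-1}^3)$, and the partial derivatives act on $R$.

Let $L$ be the linear part of the equivalence. Consider the two bases $x_i=x^{3^{ti}}$ and $z_j=L(x)^{3^j}$ of $\Lambda$, indexed by $\mathbb Z/n$. Comparing leading forms gives the identity
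$$\Phi:=\sum_ic_i\,x_i^2x_{i+1}\cdots x_{i+r}=\sum_jc'_j\,z_j^2z_{j+1}\cdots z_{j+r}\quad\text{in }R, \tag{13}$$
with all $c_i$ and $c_j'$ nonzero.

Write $x_i=\sum_jv_i^{(j)}z_j$. For $u\in F^n$ put $\partial_u=\sum_iu_i\,\partial/\partial x_i$, so that $\partial/\partial z_j=\partial_{v^{(j)}}$. In this section, subscripts on $u$ and $v$ denote coordinates.

As functions, $x_i^3=x_{i+w}$ and $z_j^3=z_{j+1}$. Hence $v^{(j+1)}_{i+w}=(v^{(j)}_i)^3$. Put $v=v^{(0)}$ and let $Z\subseteq\mathbb Z/n$ be its support. Then
$$\operatorname{supp}v^{(j)}=Z+jw. \tag{14}$$

Suppose that $Z=\{i\}$. Then each $z_j$ is a multiple of $x_{i+jw}$. Comparing the monomials divisible by $x_i^2$ in (13) gives $\{w,2w,\dots,rw\}=\{1,\dots,r\}$ in $\mathbb Z/n$. This is false, because $r<w<n$. Hence $|Z|\ge2$.

Put
$$J=\{r+1,\dots,n\},\qquad X=(\mathbb Z/n)\setminus(Z+wJ),\qquad Y=X\cup Z .$$
The sets $X$ and $Z$ are disjoint, since $n\in J$. By (14), $l\in X$ exactly when $v^{(j)}_l=0$ for all $j\in J$. We will prove both $|Y|\le r+1$ and $|Y|\ge r+2$.

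### 5.3. Two rules

By (13), $\partial_v^2\Phi=2c_0'z_1\cdots z_r$. So $\partial_u\partial_v^2\Phi=0$ for every $u=v^{(j)}$ with $j\in J$.

Let $\mathcal C$ be the space of cubics spanned by the partial derivatives of $\Phi$ of order $r-1$. For a cubic $\Psi$ we have $\partial_v^2\partial_u\Psi=2(\partial_u\Psi)(v)$. Since derivatives commute,
$$(\partial_u\Psi)(v)=0\qquad(\Psi\in\mathcal C,\ u=v^{(j)},\ j\in J). \tag{15}$$

Write $[i,i']$ for the image of $\{i,\dots,i'\}$ in $\mathbb Z/n$. Call a set of $r$ consecutive residues a *window*.

**Rule A.** *A window containing two points of $Z$ is contained in $Y$.*

We have $\partial^2\Phi/\partial x_i^2=2c_ix_{i+1}\cdots x_{i+r}$. So $\mathcal C$ contains every product of three distinct variables from one window. Suppose $i,i'\in Z$ are distinct and $l\notin Z$, all in one window. Then (15) for $\Psi=x_ix_{i'}x_l$ reads $v_iv_{i'}u_l=0$. Hence $l\in X$.

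**Rule B.** *If $i\in Z$ and $i+1\notin Z$, then $[i+2,i+r-1]\subseteq Y$.*

Let $l\in[i+2,i+r-1]\setminus Z$. Differentiate $\Phi$ once in each variable indexed by $[i+1,i+r]\setminus\{l\}$. A monomial of $\Phi$ survives only if the $n-r-1$ consecutive indices missing from it lie in $[i+r+1,i+n]\cup\{l\}$. In this set, $l$ is isolated.

The monomials with indices $i$ and $i+1$ survive, and they contribute
$$\Psi=x_l\,(c_ix_i^2+2c_{i+1}x_{i+1}x_{i+r+1}).$$
If $n>r+2$, no other monomial survives.

If $n=r+2$, the monomial with index $l+1$ also survives and contributes a multiple of $x_{l+1}x_ix_{i-1}$. The other $n-3\ge3$ residues form at most two intervals, so two of them are consecutive. The complement of these two residues is a window containing $l+1$, $i$ and $i-1$. So this extra term lies in $\mathcal C$.

In both cases $\Psi\in\mathcal C$. Now (15) reads $u_lc_iv_i^2=0$, so $l\in X$.

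### 5.4. The upper bound $|Y|\le r+1$

First, $Z\ne\mathbb Z/n$. Otherwise, take $u=v^{(n-1)}$ and put $\rho_i=u_i/v_i$. By (15), any three of the $\rho_i$ with distinct indices in one window sum to zero. Since $r\ge4$, $\rho$ is constant on each window, hence constant. This contradicts the linear independence of $u$ and $v$.

Next, $X\neq\emptyset$. If $Z$ has two consecutive points, choose $i$ with $i-1,i\in Z$ and $i+1\notin Z$. Then Rule A gives $i+1\in X$. Otherwise, for any $i\in Z$, Rule B puts $i+2$ and $i+3$ in $Y$, and they are not both in $Z$.

So $Z+wJ$ is a proper subset of $\mathbb Z/n$. Since $w$ generates $\mathbb Z/n$, adding $\{0,w\}$ strictly enlarges every nonempty proper subset. Hence
$$|Z+wJ|\ge|Z|+|J|-1=|Z|+n-r-1 .$$
Therefore $|Y|=|X|+|Z|\le r+1$.

### 5.5. The lower bound $|Y|\ge r+2$

Let $\delta\le n/2$ be the least cyclic distance between two points of $Z$. Rules A and B are invariant under translation, so we may assume $0,\delta\in Z$. If $\delta\le r-1$, then Rule A gives
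$$[\delta-r+1,\ r-1]\subseteq Y .$$
If $\delta\ge r-2$, then $\delta\ge2$, so Rule B applies at every point of $Z$. There are four cases.

- **$\delta\le r-3$.** The displayed interval comes from $2r-1-\delta\ge r+2$ consecutive integers. Since $n\ge r+2$, it has at least $r+2$ elements.
- **$\delta=r-2$.** The displayed interval is $[-1,r-1]$, and Rule B at $\delta$ adds $r$. So $[-1,r]\subseteq Y$.
- **$\delta=r-1$.** The displayed interval is $[0,r-1]$, and Rule B at $\delta$ adds $r+1$ and $r+2$. This gives $r+2$ distinct residues if $n\ge r+3$. If $n=r+2$, then $2\delta\le n$ forces $r=4$ and $n=6$. In that case Rule A for $[0,3]$ and $[3,6]$ gives $Y=\mathbb Z/6$.
- **$\delta\ge r$.** By Rule B, $Y$ contains $\{0\}\cup[2,r-1]$ and its translate by $\delta$. These sets are disjoint, since $r\le\delta\le n/2$. So $|Y|\ge2r-2\ge r+2$.

In every case $|Y|\ge r+2$, contradicting Section 5.4. This proves the first assertion of Theorem 5. The second follows from Theorem 3, since every bent member of $\mathcal H$ is a CM function plus a linear function. ∎
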